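\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}^{d-2}}
\newcommand{\oc}{\omega_{\mathrm c}}
\newcommand{\od}{\omega_{\mathrm d}}
\newcommand{\eps}{\varepsilon}

\title{A necessary and sufficient condition for solvability of the Poisson--Nernst--Planck system with singular permanent charges in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite measures can serve as the permanent charge in the Poisson--Nernst--Planck system, in every dimension $d\ge2$ and for any number of species. A finite-energy solution exists on some time interval if and only if, for each species, the attracting part of the permanent charge, multiplied by the valence, is a datum $\mu$ for which $-\Delta u+e^u-1=\mu$ is solvable. In that case every initial state of finite free energy gives rise to a global solution converging to the unique steady state. For a charged curve in $\R^3$ the condition is exactly Manning's threshold, endpoint included. Attracting point charges in $\R^3$ always violate it. For two species in an insulating container we prove that such charges generate a unique global evolution, in which they capture counterions until they are neutralized or the counterions run out.
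\end{abstract}

\noindent {\bf Mathematics Subject Classification.} 35K51, 35K67, 35R06, 35J61.

\noindent {\bf Keywords.} Poisson--Nernst--Planck system, Singular permanent charge, Good measure, Manning threshold.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded connected domain with outer normal $\nu$. The Poisson--Nernst--Planck (PNP) system for $N$ ionic species, with concentrations $c_i\ge0$, valences $z_i\ne0$ and diffusivities $D_i>0$, reads
\begin{align}
\partial_tc_i+\nabla\cdot J_i&=0,\qquad J_i=-D_i(\nabla c_i+z_ic_i\nabla\phi),\label{NP}\\
-\Delta\phi&=\sum_{i=1}^Nz_ic_i+c_f.\label{P}
\end{align}
We impose
\begin{align}\label{BC}
J_i\cdot\nu=0,\qquad \phi=g\qquad\text{on }\partial\Omega,
\end{align}
where $g$ is smooth. The masses $M_i=\int_\Omega c_i\,dx$ are conserved, and we take them positive. The permanent charge $c_f$ is an arbitrary finite signed measure on $\Omega$. Point charges and charged curves, the usual model of a polyelectrolyte, are the main examples.

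For regular $c_f$, existence and long-time behavior have been studied under various boundary conditions; see \cite{BD00,BHN94,BFPR14,CI19,GG86}. Singular charges bring a new effect. Manning \cite{M69} argued that a line charge above a critical density makes counterions condense on it. For steady states, this effect and the role of isolated singularities were analyzed in \cite{FT87,HY20,R86}. Biler and Nadzieja \cite{BN97} studied existence and nonexistence, also for the evolution, for one species around a single point charge. They defined solutions as limits of approximations.

Our starting point is the work of Hsieh and Yu \cite{HY22}, who considered two monovalent species in the plane with $c_f=-2\pi\sum_j\alpha_j\delta_{x_j}$. Using weighted Sobolev spaces, they proved local well-posedness for $|\alpha_j|<2\sqrt2-2$, and global existence for small data. They suggested that the true range should be $|\alpha_j|\le2$, as for steady states, and they pointed out that their method fails for $d\ge3$.

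We show that the evolution is solvable exactly when the stationary problem is, for every measure and in every dimension. We then find what happens for point charges in $\R^3$, where neither problem is solvable.

\subsection{Reformulation}

Let $G$ be the Green operator of $-\Delta$ with zero boundary values. It maps finite measures boundedly into $W_0^{1,s}(\Omega)$ for $1\le s<d/(d-1)$. If $H$ is the harmonic extension of $g$, the equations for $\phi$ mean
\begin{align}\label{phi}
\phi=H+G\Big(c_f+\sum_iz_ic_i\Big).
\end{align}
The two terms of $J_i$ need not be integrable separately, even in a steady state. We therefore put $\nabla c_i:=(1+c_i)\nabla\log(1+c_i)$ and define $J_i$ pointwise by \eqref{NP}. Then $J_i=0$ almost everywhere on $\{c_i=0\}$, and we set $|J_i|^2/c_i=0$ there.

Write $Q_T=(0,T)\times\Omega$. Let $\mathcal B$ be the set of $\beta\in C^2([0,\infty))$ which tend to $0$ at infinity and satisfy $0\le\beta''(s)\le C(1+s)^{-3}$ for some $C$.

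\begin{defn}\label{def_sol}
A finite-energy solution on $[0,T]$ consists of weakly continuous maps $c_i:[0,T]\to L^1(\Omega)$, $c_i\ge0$, with $\phi(t)$ given by \eqref{phi}, such that for each $i$:
\begin{itemize}
\item[(i)] $\log(1+c_i)\in L^1((0,T);W^{1,1}(\Omega))$ and $(1+c_i)^{-3/2}\nabla c_i\in L^2_{\rm loc}(Q_T)$;
\item[(ii)] $\phi-\phi(0)\in L^2((0,T);H_0^1(\Omega))$ and $|J_i|^2/c_i\in L^1(Q_T)$;
\item[(iii)] $\int_\Omega(c_i(t)-c_i(0))\xi=\int_0^t\int_\Omega J_i\cdot\nabla\xi$ for all $t$ and all $\xi\in C^1(\overline\Omega)$;
\item[(iv)] for all $\beta\in\mathcal B$, in the sense of distributions on $Q_T$,
\begin{align}\label{ren}
\partial_t\beta(c_i)+\nabla\cdot\big(\beta'(c_i)J_i\big)\le\beta''(c_i)\nabla c_i\cdot J_i.
\end{align}
\end{itemize}
\end{defn}

By (i) and (ii), $\beta'(c_i)J_i\in L^2(Q_T)$ and the right-hand side of \eqref{ren} is locally integrable. Classical solutions satisfy \eqref{ren} with equality, by the chain rule. This is a renormalization in the spirit of DiPerna and Lions \cite{DL89}.

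A \emph{steady state} is a solution $\phi_*$ of \eqref{phi} with
\[
c_i=c_{i,*}=a_ie^{-z_i\phi_*}\in L^1(\Omega)
\]
for some constants $a_i>0$. Following Brezis, Marcus and Ponce \cite{BMP07}, we call a finite measure $\mu$ \emph{good} if
\begin{align}\label{good}
-\Delta u+(e^u-1)^+=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{align}
has a solution $u\in W_0^{1,1}(\Omega)$ with $e^u\in L^1(\Omega)$. The solution is unique, and it is non-negative if $\mu\ge0$. For $d=2$, a measure $\mu\ge0$ is good exactly when none of its atoms exceeds $4\pi$ \cite{V83}. For $d\ge3$, it is good if $\mu\le4\pi\Hm$, and it is not good if it charges a set of Hausdorff dimension less than $d-2$ \cite{BLOP05}.

The attraction exerted on the $i$-th species is measured by the negative part
\[
\mu_i:=(z_ic_f)^-\ge0.
\]

\subsection{Main results}

\begin{thm}\label{criterion}
Given $M_1,\dots,M_N>0$, the following are equivalent.
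\begin{itemize}
\item[(a)] The measures $\mu_1,\dots,\mu_N$ are good.
\item[(b)] There is a steady state with masses $M_i$.
\item[(c)] For some $T>0$ and some initial data with masses $M_i$, there is a finite-energy solution on $[0,T]$.
\end{itemize}
The steady state in (b) is unique.
\end{thm}

So if (a) fails, there is no solution even for a short time, and even if the counterions start far from the singularities. If (a) holds, we define the relative free energy
\[
\E(c)=\sum_i\int_\Omega\Big(c_i\log\frac{c_i}{c_{i,*}}-c_i+c_{i,*}\Big)dx+\frac12\int_\Omega|\nabla(\phi-\phi_*)|^2dx .
\]

\begin{thm}\label{global}
Assume (a). For all initial data $c_{i,0}\ge0$ with masses $M_i$ and $\E(c_0)<\infty$, there is a finite-energy solution defined for all $t\ge0$. It satisfies
\begin{align}\label{energy}
\E(c(t))+\sum_i\int_0^t\!\int_\Omega\frac{|J_i|^2}{D_ic_i}\le\E(c_0),
\end{align}
and $c_i(t)\to c_{i,*}$ in $L^1(\Omega)$ as $t\to\infty$.
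\end{thm}

For charges in codimension two, both the criterion and a class of admissible data are explicit.

\begin{cor}\label{manning}
Let $\Gamma\subset\Omega$ be a smooth compact submanifold without boundary of dimension $d-2$ (a finite set if $d=2$). Let $c_f=\lambda\,\Hm|_\Gamma+f$, where $\lambda\in L^1(\Gamma)$ and $f$ is a finite measure with $G|f|$ bounded. Then a finite-energy solution exists if and only if
\begin{align}\label{threshold}
-z_i\lambda\le4\pi\qquad\Hm\text{-a.e. on }\Gamma,\quad i=1,\dots,N.
\end{align}
In that case Theorem \ref{global} applies to all non-negative data with positive masses in $L^s(\Omega)$, $s>d/2$.
\end{cor}

For $d=3$, $|\lambda|/4\pi$ is Manning's parameter and \eqref{threshold} is his threshold. For $d=2$ we obtain the range $|\alpha_j|\le2$ proposed in \cite{HY22}.

\medskip
An attracting point charge in $\R^3$ never satisfies (a). To see what happens instead, take $d=3$ and two species $c_p,c_n$ with valences $1,-1$ and diffusivities $D_p,D_n$. Replace $\phi=g$ by the insulating condition $\partial_\nu\phi=0$. Let $q_j^0\neq0$ be charges at finitely many distinct points $x_j\in\Omega$, let $I_\pm=\{j:\pm q_j^0>0\}$, and assume
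\begin{align}\label{data}
0\le c_{n,0},c_{p,0}\le m_0<\infty,\qquad\int_\Omega(c_{p,0}-c_{n,0})\,dx+\sum_jq_j^0=0 .
\end{align}

\begin{defn}\label{def_cap}
A solution with capture consists of functions $c_n,c_p\ge0$, bounded on bounded time intervals, and continuous nowhere vanishing functions $q_j(t)$ with the following property. If $\phi$ solves
\[
-\Delta\phi=c_p-c_n+\sum_jq_j(t)\delta_{x_j},\qquad\partial_\nu\phi=0,
\]
then for all $t\ge0$ and all $\xi\in C^2(\overline\Omega)$ with $\partial_\nu\xi=0$,
\begin{multline}\label{cap}
\int_\Omega(c_n(t)-c_{n,0})\xi+\sum_{j\in I_+}\big(|q_j^0|-|q_j(t)|\big)\xi(x_j)\\
=D_n\int_0^t\!\int_\Omega c_n(\Delta\xi+\nabla\phi\cdot\nabla\xi),
\end{multline}
and the same holds with $(n,I_+,\phi)$ replaced by $(p,I_-,-\phi)$. We also require $q_j(0)=q_j^0$.
\end{defn}

\begin{thm}\label{points}
Assume \eqref{data}. There is exactly one solution with capture, and $c_n,c_p\le m_0$. It has the following properties, together with the symmetric ones for $c_p$ and $I_-$.
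\begin{itemize}
\item[(i)] Let $(c_n^\eps,c_p^\eps)$ solve the PNP system with the same initial data, with each $q_j^0$ spread uniformly over the ball $B(x_j,\eps)$. For every $t$, as $\eps\to0$,
\[
c_n^\eps(t)\rightharpoonup c_n(t)+\sum_{j\in I_+}(q_j^0-q_j(t))\delta_{x_j}\quad\text{as measures}.
\]
\item[(ii)] For $j\in I_+$, the mean of $c_n$ over $B(x_j,\rho)$ has a weak-$*$ limit $\langle c_n\rangle_j$ in $L^\infty(0,\infty)$ as $\rho\to0$, and $q_j'=-D_n\langle c_n\rangle_j\,q_j$.
\item[(iii)] As $t\to\infty$, the captured charge $\sum_{j\in I_+}(q_j^0-q_j(t))$ tends to the smaller of $\int_\Omega c_{n,0}$ and $\sum_{j\in I_+}q_j^0$.
\end{itemize}
\end{thm}

\subsection{Remarks and discussion}

\begin{itemize}
\item[(i)] The main step is (c)$\Rightarrow$(a). Finite dissipation forces $\log c_i$ to follow $-z_i\phi$ wherever $c_i$ is not small. Since $c_i$ is integrable, this restricts the singularities of $\phi$, unless $c_i$ vanishes on them. We exclude such vanishing by a logarithmic estimate, measured against the flux of the field through high level sets of the potential.
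\item[(ii)] The relative free energy method and the maximum principle for two species are classical; see \cite{BD00,CI19,CIL21,GG86}. The scalar theory of \eqref{good} is taken from \cite{BLOP05,BMP07,V83}. Theorem \ref{points}(i) adopts the viewpoint of \cite{BN97}, and the rate in Theorem \ref{points}(ii) is the Langevin--Debye rate of ionic recombination \cite{D42}.
\item[(iii)] We do not claim uniqueness in Theorem \ref{global}, and nonexistence in Theorem \ref{criterion} refers to Definition \ref{def_sol}. Theorem \ref{points} uses the insulating boundary condition. Under \eqref{BC} we know of no global $L^\infty$ bound for large data in three dimensions, even when $c_f=0$. We do not treat the evolution near a curve which violates \eqref{threshold}.
\end{itemize}

Theorems \ref{criterion}, \ref{global} and \ref{points} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, and Corollary \ref{manning} in the Appendix. Constants $C$ may change from line to line.

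\section{Local solvability}\label{sec2}

\subsection{Potentials of measures}

Every finite measure splits uniquely as $\omega=\od+\oc$. The diffuse part $\od$ vanishes on sets of zero $H^1$-capacity, and the concentrated part $\oc$ is carried by such a set. Integrable functions and non-negative measures in $H^{-1}$ are diffuse. Functions integrated against $\od$ are taken quasi-continuous. Let $T_k$ be the truncation at heights $\pm k$, and let
\[
h_k(s)=\min\{1,(2-|s|/k)^+\}.
\]
The next lemma says that $G\omega$ is a renormalized solution in the sense of Dal Maso, Murat, Orsina and Prignet; see \cite[Sections 2 and 3]{DMOP99}.

\begin{lem}\label{dmop}
Let $V=G\omega$. Then $V$ has a quasi-continuous representative which is finite quasi-everywhere, $T_kV\in H_0^1(\Omega)$, and
\begin{gather}
\int_\Omega|\nabla T_kV|^2\le k|\omega|(\Omega),\label{trunc}\\
\int_\Omega\nabla V\cdot\nabla(h_k(V)\xi)=\int_\Omega h_k(V)\xi\,d\od\quad\text{for }\xi\in H_0^1\cap L^\infty,\label{test}\\
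k^{-1}\mathbf 1_{\{k<\pm V<2k\}}|\nabla V|^2dx\rightharpoonup\oc^\pm\quad\text{as }k\to\infty.\label{level}
\end{gather}
If $\omega\in L^1$, then $\int|\nabla T_kV|^2=\int\omega\,T_kV$.
\end{lem}

By \eqref{trunc}, $h_k(V)\to1$ in $H^1(\Omega)$. We also use Theorem 6$'$ and Proposition 2 of \cite{BMP07}, in the numbering of the arXiv version.

\begin{lem}\label{bmp}
For a finite measure $\mu$, the following are equivalent: $\mu$ is good; $\mu^+$ is good; $\mu_{\rm c}$ is good; $\mu=f_0-\Delta v_0$ in $\mathcal D'(\Omega)$ with $f_0,v_0,e^{v_0}\in L^1(\Omega)$. The set of good measures is closed in total variation.
\end{lem}

Kato's inequality will be used in the following standard form (see \cite[Appendix B]{BMP07} and \cite{P16}). If $y-G\omega$ is a bounded non-positive harmonic function and $\omega\le F\,dx$ with $F\in L^1(\Omega)$, then
\begin{align}\label{kato}
\int_{\{y>0\}}F\,dx\ge0 .
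\end{align}
Finally, we need a product rule.

\begin{lem}\label{product}
Let $V=G\omega$. Let $\chi\in H^1_{\rm loc}(\Omega)$ satisfy $0\le\chi\le1$ and $\nabla\chi\cdot\nabla V\in L^1_{\rm loc}(\Omega)$. There are measures $0\le\sigma^\pm\le\oc^\pm$ such that
\begin{align}\label{prod1}
-\nabla\cdot(\chi\nabla V)=-\nabla\chi\cdot\nabla V+\chi\od+\sigma^+-\sigma^-\quad\text{in }\mathcal D'(\Omega).
\end{align}
Moreover, if $\zeta\in C_c^\infty(\Omega)$, $L>0$ and $\eta=\zeta\min\{1,(V-L)^+\}$, then
\begin{align}\label{prod2}
\int_\Omega\zeta^2d\sigma^+\le\int_\Omega\nabla V\cdot\nabla(\chi\eta^2)+|\od|(\{V>L\}).
\end{align}
\end{lem}

\begin{proof}
By \eqref{level}, along a subsequence the measures $k^{-1}\chi\mathbf 1_{\{k<\pm V<2k\}}|\nabla V|^2dx$ converge weakly to limits $0\le\sigma^\pm\le\oc^\pm$. Identity \eqref{test} reads
\[
\int h_k(V)\nabla V\cdot\nabla\xi-\frac1k\int_{k<V<2k}\xi|\nabla V|^2+\frac1k\int_{k<-V<2k}\xi|\nabla V|^2=\int h_k(V)\xi\,d\od .
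\]
Take $\xi=\chi\zeta$ and then $\xi=\chi\eta^2$. In both cases $\nabla V\cdot\nabla\xi\in L^1$, so we may let $k\to\infty$. The first choice gives \eqref{prod1}. For the second, note that $\eta=\zeta$ on $\{V>L+1\}$ and $\eta=0$ on $\{V\le L\}$. This gives \eqref{prod2} when $|\zeta|\le1$, which we assume of all cut-off functions $\zeta$ throughout the paper.
\end{proof}

\subsection{Steady states}

\begin{lem}\label{steady}
There is at most one steady state with masses $M_i$. If all $\mu_i$ are good, it exists, and $c_{i,*}\le Ce^{u_i}$, where $u_i$ solves \eqref{good} with datum $\mu_i$.
\end{lem}

\begin{proof}
Given two steady states $c,\hat c$, let $\psi$ be the difference of their potentials. Then $c_i/\hat c_i=e^{b_i-z_i\psi}$ for some constants $b_i$. Since the masses agree,
\[
\int|\nabla T_k\psi|^2=\sum_i\int z_i(c_i-\hat c_i)T_k\psi=-\sum_i\int(c_i-\hat c_i)(b_i-z_iT_k\psi).
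\]
For $k>\max_i|b_i/z_i|$, the two factors in each of the last integrals have the same sign. Hence $\psi=0$, and then $b_i=0$.

For existence, Schauder's theorem in $L^1(\Omega)$ gives, for each $k$, a solution $\phi_k$ of \eqref{phi} with
\[
c_i=c_{i,k}=a_{i,k}e^{-z_iT_k\phi_k},\qquad a_{i,k}=M_i\Big/\int_\Omega e^{-z_iT_k\phi_k}.
\]
The $\phi_k$ are bounded in $W^{1,1}$. By Jensen's inequality, $a_{i,k}\le A$ with $A$ independent of $k$.

Fix $i$ and $K\ge Ae^{|z_i|\max|g|}$, and set $y=\log(a_{i,k}/K)-z_i\phi_k-u_i$. Its boundary values are non-positive. Since $-z_ic_f\le\mu_i$,
\[
-\Delta y\le e^{u_i}-\sum_jz_iz_jc_{j,k}.
\]
On $\{y>0\}$ we have $-z_i\phi_k>\log(K/A)\ge0$, so $c_{j,k}\le A$ there whenever $z_iz_j<0$. Therefore \eqref{kato} gives the first of the two bounds
\begin{align}\label{dom}
z_i^2\int_{\{y>0\}}c_{i,k}\le C\int_{\{y>0\}}e^{u_i},\qquad c_{i,k}\le Ke^{u_i}\ \text{ on }\{y\le0\},
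\end{align}
with $C$ independent of $k$ and $K$. The second follows from the definition of $y$ and $K\ge A$.

Since $|\{y>0\}|\le C/\log(K/A)$, \eqref{dom} shows that $(c_{i,k})_k$ is uniformly integrable. Along a subsequence, $\phi_k$ converges almost everywhere and $a_{i,k}$ converges, so $c_{i,k}$ converges in $L^1$. The limit has masses $M_i$ and is a steady state.

The argument for \eqref{dom} applies to this limit too. There $c_{i,*}>Ke^{u_i}$ on $\{y>0\}$, so this set is null once $z_i^2K>C$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

Lemma \ref{steady} gives uniqueness and (a)$\Rightarrow$(b). A steady state has $J_i=0$, and
\[
(1+c_{i,*})^{-3}|\nabla c_{i,*}|^2\le Ce^{-|z_i\phi_*|}|\nabla\phi_*|^2
\]
is integrable by \eqref{trunc}. It is thus a finite-energy solution, which proves (b)$\Rightarrow$(c).

Assume (c). Fix $i$, drop it from the notation, and rescale time so that $D=1$. Put
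\[
\Phi=-z\phi,\qquad\omega=-z\Big(c_f+\sum_jz_jc_j(0)\Big),\qquad V=G\omega,\qquad\Psi=\Phi-V.
\]
Then $J=c\nabla\Phi-\nabla c$ and $\Psi\in L^2((0,T);H^1(\Omega))$. Also $\oc^+=(\mu_i)_{\rm c}$. By Lemma \ref{bmp}, it suffices to show that $\oc^+$ is good.

Let $0\le\theta\in C_c^\infty(0,T)$ have integral $1$, and write $\overline F=\int_0^T\theta F\,dt$ for the time average of a function $F$.

\medskip\noindent{\it Step 1. A logarithmic estimate.}
For $0<\delta<1/e$, let $\Lambda=\log(1/\delta)$ and
\[
\beta_\delta(s)=\frac1\Lambda\log\frac{s+1}{s+\delta},\qquad\chi_\delta(s)=\beta_\delta(s)-s\beta_\delta'(s).
\]
Then $\beta_\delta\in\mathcal B$ and $\chi_\delta'=-s\beta_\delta''$. Both functions decrease from $1$ to $0$, and both tend pointwise to $\mathbf 1_{\{0\}}$ as $\delta\to0$. Direct computation gives
\begin{align}\label{beta}
s|\beta_\delta'|\le\frac1\Lambda,\qquad(\beta_\delta')^2\le\frac{\beta_\delta''}\Lambda,\qquad(\chi_\delta')^2\le\frac{\beta_\delta''}\Lambda .
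\end{align}
Below, these functions are evaluated at $c$. Pointwise,
\[
\beta_\delta''\nabla c\cdot J=-\beta_\delta''|\nabla c|^2-\nabla\chi_\delta\cdot\nabla V-\nabla\chi_\delta\cdot\nabla\Psi .
\]
In particular $\nabla\chi_\delta\cdot\nabla V\in L^1_{\rm loc}(Q_T)$, because the other three terms are locally integrable.

Let $\eta=\zeta h(V)$, where $\zeta\in C_c^\infty(\Omega)$ and $h:\R\to[0,1]$ is piecewise linear with $h'$ compactly supported. Then $\eta\in H_0^1\cap L^\infty$ and $\nabla\Phi\cdot\nabla\eta^2\in L^1(Q_T)$. By mollification we may test \eqref{ren} with $\theta\eta^2$. This gives
\begin{multline*}
\iint\theta\eta^2\big(\beta_\delta''|\nabla c|^2+\nabla\chi_\delta\cdot\nabla V\big)\le\iint\theta'\eta^2\beta_\delta\\
+\iint\theta\big(c\beta_\delta'\nabla\Phi\cdot\nabla\eta^2-\nabla\beta_\delta\cdot\nabla\eta^2-\eta^2\nabla\chi_\delta\cdot\nabla\Psi\big).
\end{multline*}
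By \eqref{beta} and Young's inequality,
\begin{align}\label{log}
\iint\theta\eta^2\Big(\frac12\beta_\delta''|\nabla c|^2+\nabla\chi_\delta\cdot\nabla V\Big)\le\iint\theta'\eta^2\beta_\delta+\frac C\Lambda ,
\end{align}
where $C$ depends on $\theta$ and $\eta$ but not on $\delta$.

\medskip\noindent{\it Step 2. $c>0$ almost everywhere.}
Take $h=h_k$. Then $\eta\nabla V\in L^2$, so the term $\nabla\chi_\delta\cdot\nabla V$ in \eqref{log} can also be absorbed. Using \eqref{beta} again, we get
\[
\iint\theta\eta^2|\nabla\beta_\delta|^2\le C/\Lambda.
\]
Let $Z=\{c=0\}$. Letting $\delta\to0$ yields $\nabla(\eta\mathbf 1_Z)=\mathbf 1_Z\nabla\eta$ in distributions on $\{\theta>0\}\times\Omega$. As $k\to\infty$, $\eta\to\zeta$ in $H^1$. Since $\theta$ and $\zeta$ are arbitrary, $\nabla\mathbf 1_Z=0$ in $Q_T$. So for almost every $t$, the set $\{c(t)=0\}$ is null or has full measure in $\Omega$. The second case is impossible because the mass is positive.

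\medskip\noindent{\it Step 3. $c$ does not vanish at the attracting singularities.}
Apply Lemma \ref{product} to $\chi=\overline{\chi_\delta}$, and call the resulting measures $\sigma_\delta^\pm$. Combine \eqref{prod2} with \eqref{log}, taking $h(s)=\min\{1,(s-L)^+\}$:
\[
\int\zeta^2d\sigma_\delta^+\le\iint\theta'\eta^2\beta_\delta+\frac C\Lambda+\int\overline{\chi_\delta}\,|\nabla V\cdot\nabla\eta^2|+|\od|(\{V>L\}).
\]
By Step 2 and dominated convergence, the first three terms tend to $0$ as $\delta\to0$. The last tends to $0$ as $L\to\infty$, since $V$ is finite quasi-everywhere. Hence
\begin{align}\label{small}
\sigma_\delta^+(K)\to0\quad\text{as }\delta\to0,\quad\text{for every compact }K\subset\Omega .
\end{align}

\medskip\noindent{\it Step 4. Conclusion.}
Fix $\delta$ and set $v=\int_0^c(1-\chi_\delta(s))\,ds/s$. The integrand is at most $C_\delta/(1+s)$, so $v$ is a Lipschitz function of $\log(1+c)$. It is also at most $1/s$, so $0\le v\le\log(1+c)+C_\delta$. By Jensen's inequality, $e^{\overline v}\in L^1(\Omega)$. Moreover,
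\[
\nabla v=(1-\chi_\delta)\nabla V+X,\qquad X=(1-\chi_\delta)\Big(\nabla\Psi-\frac Jc\Big)\in L^2(Q_T),
\]
by Definition \ref{def_sol}(ii).

Let $w\in H_0^1$ solve $\Delta w=\nabla\cdot\overline X$. Let $P$ minimize the Dirichlet integral among the functions in $H_0^1$ with $P\ge-w$. Then $-\Delta P$ is a non-negative element of $H^{-1}$, hence a locally finite diffuse measure. The function $y=\overline v-w-P\in W^{1,1}(\Omega)$ satisfies $y\le\overline v$. By \eqref{prod1},
\[
-\Delta y=(\oc^+-\sigma_\delta^+)-(\oc^--\sigma_\delta^-)+(1-\overline{\chi_\delta})\od+\nabla\overline{\chi_\delta}\cdot\nabla V+\Delta P .
\]
The last three terms are diffuse. The two measures in the first two parentheses are non-negative and mutually singular.

For $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, the distribution $-\Delta(\zeta y)$ is therefore a finite measure, and the positive part of its concentrated part is $\zeta(\oc^+-\sigma_\delta^+)$. Since $e^{\zeta y}\le e^{\overline v}\in L^1$, Lemma \ref{bmp} shows that $\zeta(\oc^+-\sigma_\delta^+)$ is good. Let $\delta\to0$, using \eqref{small}, and then let $\zeta\uparrow1$. As the set of good measures is closed, $\oc^+$ is good. \qed

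\section{Global existence}\label{sec3}

\begin{proof}[Proof of Theorem \ref{global}]
{\it Step 1. Approximation.}
Extend $\phi_*$ by zero, and let $\phi_*^k$ be its convolution with a radial mollifier of radius $1/k$. Then $\nabla\phi_*^k\to\nabla\phi_*$ in $L^1_{\rm loc}(\Omega)$, and $\Delta\phi_*^k$ is bounded in $L^1_{\rm loc}(\Omega)$. By Jensen's inequality the functions $c_{i,*}^k=a_ie^{-z_i\phi_*^k}$ are uniformly integrable, so they converge to $c_{i,*}$ in $L^1(\Omega)$.

Truncate and mollify $c_{i,0}/c_{i,*}$, multiply by $c_{i,*}^k$, and take a diagonal sequence. This gives smooth positive $c_{i,0}^k\to c_{i,0}$ in $L^1$ whose entropies relative to $c_{i,*}^k$ converge to that of $c_{i,0}$ relative to $c_{i,*}$.

Let $e^{\tau\Delta}$ be the Dirichlet heat semigroup. We solve \eqref{NP} with no-flux conditions, with these data, and with the potential
\[
\phi^k=\phi_*^k+\psi^k,\qquad\psi^k=Ge^{\tau_k\Delta}\varrho^k,\qquad\varrho^k=\sum_iz_i(c_i^k-c_{i,*}^k).
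\]
The operator $Ge^{\tau_k\Delta}$ is bounded from $L^1$ to every $C^m(\overline\Omega)$. The contraction principle in $C([0,T];L^2)$ thus gives a local solution, which is positive and smooth for $t>0$. Conservation of mass bounds the drift a priori, so the solution is global.

Define $\E_k$ like $\E$, with $c_{i,*}^k$ in place of $c_{i,*}$ and with last term $\frac12\int\varrho^k\psi^k$. Since $Ge^{\tau_k\Delta}$ is symmetric,
\begin{align}\label{energyk}
\E_k(t)+\sum_i\int_0^t\!\int_\Omega\frac{|J_i^k|^2}{D_ic_i^k}=\E_k(0).
\end{align}
Expanding in eigenfunctions gives $\int|\nabla\psi^k|^2\le\int\varrho^k\psi^k$. Let $\varrho_0=\sum_iz_i(c_{i,0}-c_{i,*})$. For fixed $\tau>0$,
\[
\int\varrho^k(0)\,Ge^{\tau\Delta}\varrho^k(0)\to\int\varrho_0\,Ge^{\tau\Delta}\varrho_0\le\int|\nabla G\varrho_0|^2.
\]
We may therefore let $\tau_k\to0$ so slowly that $\limsup_k\E_k(0)\le\E(c_0)$.

\medskip\noindent{\it Step 2. Compactness.}
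We drop the index $i$. For measurable $A\subset\Omega$ and $K>e$, \eqref{energyk} gives
\[
\int_Ac^k(t)\le K\int_Ac_*^k+\frac C{\log K-1}.
\]
So the functions $c^k(t)$ are uniformly integrable, uniformly in $k$ and $t$. The fluxes are bounded in $L^2((0,\infty);L^1)$. Along a subsequence, $c^k(t)\rightharpoonup c(t)$ weakly in $L^1$ for every $t$, where $c$ is weakly continuous and $c(0)=c_0$.

For $\beta\in\mathcal B$, the function $\chi(s)=\beta(s)-s\beta'(s)$ is bounded, and
\begin{align}
\partial_t\beta(c^k)+\nabla\cdot(\beta'(c^k)J^k)&=\beta''(c^k)\nabla c^k\cdot J^k\notag\\
&=-D\beta''(c^k)|\nabla c^k|^2+Dz\nabla\chi(c^k)\cdot\nabla\phi^k.\label{renk}
\end{align}
Take $\beta(s)=1/(1+s)$, multiply by a cut-off function in $x$, and integrate the last term by parts. Since $\nabla\phi^k$ and $\Delta\phi^k$ are bounded in $L^1_{\rm loc}(\Omega)$ uniformly in time,
\begin{align}\label{grad}
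\int_t^{t+1}\!\!\int_{\Omega'}\frac{|\nabla c^k|^2}{(1+c^k)^3}\le C(\Omega')\qquad\text{for all }t\ge0,\ \Omega'\Subset\Omega .
\end{align}
By \eqref{renk}, \eqref{grad} and the Aubin--Lions--Simon lemma \cite{S87}, a subsequence of $1/(1+c^k)$ converges almost everywhere. Hence $c^k\to c$ in $L^1(Q_T)$ for every $T$.

Define $\phi$ by \eqref{phi} and let $\psi=\phi-\phi_*$. Then $\Delta\psi^k\to\Delta\psi$ and $\nabla\psi^k\to\nabla\psi$ in $L^1(Q_T)$, and $\psi^k(t)\rightharpoonup\psi(t)$ in $H_0^1$ for every $t$. Let $Y$ be a weak $L^2$ limit of $J^k/\sqrt{c^k}$. Then $J^k\rightharpoonup J:=\sqrt c\,Y$ in $L^1(Q_T)$. Passing to the limit in
\[
\frac{J^k}{1+c^k}=-D\Big(\nabla\log(1+c^k)+\frac{zc^k}{1+c^k}\nabla\phi^k\Big)
\]
shows that $\nabla\log(1+c)\in L^1(Q_T)$ and that $J$ is given by \eqref{NP}. Lower semicontinuity yields \eqref{energy}, and \eqref{grad} for $c$. This proves (i)--(iii) of Definition \ref{def_sol}.

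\medskip\noindent{\it Step 3. The inequality \eqref{ren}.}
Let $\omega=-\Delta\phi_*$ and $V_\pm=G\omega^\pm$, so that $\phi_*=H+V_+-V_-$. Let $V_\pm^k$ be the mollifications, and fix $S>0$. On any $\Omega'\Subset\Omega$ and for large $k$, the functions $u_k=\min\{V_\pm^k,2S\}$ are superharmonic and lie below $u=\min\{V_\pm,2S\}$. By Caccioppoli's inequality, $u_k\rightharpoonup u$ in $H^1_{\rm loc}$. The convergence is strong because
\[
\int\nabla u_k\cdot\nabla\big(\zeta^2(u-u_k)\big)\ge0\qquad\text{for }\zeta\in C_c^\infty(\Omega').
\]
Setting $\eta_k=h_S(V_+^k+V_-^k)$ and $\eta=h_S(V_++V_-)$, we deduce that
\begin{align}\label{strong}
\eta_k\to\eta\ \text{ in }H^1_{\rm loc},\qquad\eta_k\nabla\phi_*^k\to\eta\nabla\phi_*\ \text{ in }L^2_{\rm loc}.
\end{align}

Test \eqref{renk} with $\xi\eta_k$, where $0\le\xi\in C_c^\infty(Q_T)$. The left-hand side converges, since $\beta'(c^k)J^k\rightharpoonup\beta'(c)J$ in $L^2$. The integral of $\xi\eta_k\beta''(c^k)|\nabla c^k|^2$ is lower semicontinuous. The term containing $\nabla\chi(c^k)\cdot\nabla\phi_*^k$ converges by \eqref{grad} and \eqref{strong}. The remaining term is a multiple of
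\[
\iint\xi\eta_k\nabla\chi(c^k)\cdot\nabla\psi^k=-\iint\chi(c^k)\big(\xi\eta_k\Delta\psi^k+\nabla(\xi\eta_k)\cdot\nabla\psi^k\big).
\]
The right-hand side converges by Step 2 and \eqref{strong}. The same integration by parts is valid for the limit, since $\psi(t)\in H_0^1$ and $\Delta\psi(t)\in L^1$.

We have obtained \eqref{ren} tested with $\xi\eta$. As $S\to\infty$, $\eta\to1$ boundedly and in $H^1$, and \eqref{ren} follows.

\medskip\noindent{\it Step 4. Long-time behavior.}
Let $\beta(s)=1/(1+s)$, and let $\zeta\ge0$ range over a sequence of cut-off functions exhausting $\Omega$. By \eqref{ren}, for almost all $s<t$,
\begin{align}\label{st}
\int\zeta\beta(c(t))\le\int\zeta\beta(c(s))+\int_s^t\!\!\int\big(\beta'(c)J\cdot\nabla\zeta+\zeta\beta''(c)\nabla c\cdot J\big).
\end{align}
By weak lower semicontinuity, this holds for almost every $s$ and every $t>s$.

Let $t_m\to\infty$. By \eqref{energy}, we can choose $s_m\in(t_m-1,t_m)$, outside all exceptional null sets, with $\int|J(s_m)|^2/c(s_m)\to0$ for every species. Then $\log(1+c(s_m))$ is bounded in $W^{1,1}$. By uniform integrability, along a subsequence $c(s_m)\to\hat c$ in $L^1$, and hence $\phi(s_m)\to\hat\phi$ in $W^{1,1}$. For each $\delta>0$ the flux formula gives in the limit
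\[
\nabla\log(\delta+\hat c)=-\frac{z\hat c}{\delta+\hat c}\nabla\hat\phi .
\]
Since $\hat c\not\equiv0$, Poincar\'e's inequality bounds $\log(\delta+\hat c)$ in $L^1$ as $\delta\to0$. So $\hat c>0$ almost everywhere and $\log\hat c+z\hat\phi$ is constant. By Lemma \ref{steady}, $\hat c=c_*$.

The dissipation on $(s_m,t_m)$ tends to zero. Therefore $c(t_m)\rightharpoonup c_*$ weakly in $L^1$. Together with \eqref{grad}, it also shows that the last integral in \eqref{st}, taken over $(s_m,t_m)$, tends to zero. It follows that
\begin{multline*}
\int\zeta\,\frac{(c(t_m)-c_*)^2}{(1+c(t_m))(1+c_*)^2}\\
=\int\zeta\Big(\beta(c(t_m))-\beta(c_*)-\beta'(c_*)(c(t_m)-c_*)\Big)\to0 .
\end{multline*}
Thus $c(t_m)\to c_*$ in measure, and in $L^1$ by uniform integrability. The sequence $t_m$ was arbitrary, so the theorem is proved.
\end{proof}

\section{Point charges in three dimensions}\label{sec4}

Write $r_j=|x-x_j|$, or simply $r$ when $j$ is fixed. The Neumann function satisfies $|\nabla_x\mathcal N(x,y)|\le C|x-y|^{-2}$. For $x$ in a compact subset of $\Omega$, $\nabla_x\mathcal N$ differs from $\nabla_x(4\pi|x-y|)^{-1}$ by a bounded function.

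Let $c_f^\eps$ be the regularized charge. It equals $\pm F_j$ on $B(x_j,\eps)$ for $j\in I_\pm$, where $F_j=3|q_j^0|/(4\pi\eps^3)$. Omitting $\eps$ from the unknowns, we write the system as
\begin{align}
D_n^{-1}\partial_tc_n-\Delta c_n+\nabla\phi\cdot\nabla c_n&=-c_n(c_n-c_p-c_f^\eps),\label{coop1}\\
D_p^{-1}\partial_tc_p-\Delta c_p-\nabla\phi\cdot\nabla c_p&=c_p(c_n-c_p-c_f^\eps),\label{coop2}
\end{align}
with $\partial_\nu c_n=\partial_\nu c_p=0$. For a given drift this system is cooperative. Hence the comparison principle holds for bounded non-negative weak sub- and supersolutions. Local bounded solutions exist by the contraction principle, and comparison with $m_0e^{C_\eps t}$ shows that they are global.

\subsection{Uniform bounds}

\begin{lem}\label{barrier}
Let $T>0$, $0<\iota<1$ and $m(t)=m_0+\iota(1+t)$. For small $\eps$ and $0\le t\le T$, we have $c_n^\eps\le m(t)$ outside the balls $B(x_j,2\eps)$ with $j\in I_+$, and $c_p^\eps\le m(t)$ outside those with $j\in I_-$. The total charge in each $B(x_j,2\eps)$ has the sign of $q_j^0$ and is bounded away from $0$ uniformly in $\eps$.
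\end{lem}

\begin{proof}
Let $\bar m=m_0+1+T$. Fix $0<\gamma\le\iota$ with $2\bar m\gamma\max\{D_n,D_p\}\le\iota$. For a small $\kappa$ to be chosen, put $s_j=(r_j-\eps)/(\kappa\eps)$, and let $S_j$ be the shell $\{|s_j|\le1\}$. With $\Pi(y)=\min\{1,(y^+)^8\}$, define
\begin{gather*}
b_j=\Pi(1-s_j),\qquad e_j=1-\Pi\big((1+s_j)/2\big),\\
\bar c_n=m(t)+\sum_{I_+}F_jb_j-\gamma\sum_{I_-}e_j,\qquad\bar c_p=m(t)+\sum_{I_-}F_jb_j-\gamma\sum_{I_+}e_j .
\end{gather*}
Consider the following two statements on an interval $[0,t_1]\subset[0,T]$:
\begin{gather}
c_n\le\bar c_n,\qquad c_p\le\bar c_p;\label{A}\\
\mp\partial_r\phi\ge a\eps^{-2}\quad\text{on }S_j,\quad j\in I_\pm .\label{B}
\end{gather}
We show that each implies the other, with a gain. By symmetry it suffices to work near $x_j$ with $j\in I_+$.

\medskip\noindent{\it There is $a>0$ such that \eqref{A} implies \eqref{B} with $2a$, for all small $\kappa$ and $\eps\le\eps_0(\kappa)$.}
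The constants here do not depend on $\kappa$ or $\eps$. Near $x_j$, \eqref{A} lets us write the total charge density as $\varrho_1+\varrho_2$, where
\[
\varrho_1=(F_j-c_n)^+\mathbf 1_{\{s_j<-1\}},\qquad|\varrho_2|\le\bar m+F_j\mathbf 1_{S_j}.
\]
Let $Q=\int\varrho_1$. For $|y|\le|x|$ we have $x\cdot(x-y)\ge|x-y|^2/2$, and hence
\[
\frac{x\cdot(x-y)}{|x||x-y|^3}\ge\frac1{4|x|^2}.
\]
Since $\varrho_1\ge0$, it contributes at least $Q/(16\pi r^2)$ to $-\partial_r\phi$ on $S_j$. The field of a density bounded by $F_j\mathbf 1_{S_j}$ is at most $CF_j|S_j|^{1/3}\le C\kappa^{1/3}\eps^{-2}$. All other contributions are bounded, because the total charge density is bounded in $L^1$. Thus
\begin{align}\label{field}
-\partial_r\phi\ge\Big(\frac Q{64\pi}-C\kappa^{1/3}\Big)\eps^{-2}-C\quad\text{on }S_j .
\end{align}

It remains to bound $Q$ below. Assume $4\eps\le\kappa$. On $\{\kappa\le r\le2\kappa\}$ we have $|\nabla\phi|\le C(Q+\kappa)\kappa^{-2}$. Let $\zeta$ be a standard cut-off, equal to $1$ for $r\le\kappa$ and to $0$ for $r\ge2\kappa$, and let $\widetilde Q=q_j^0-\int c_n\zeta$. Then $|\widetilde Q-Q|\le C\kappa$ and
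\[
|\widetilde Q'|=D_n\Big|\int c_n(\Delta\zeta+\nabla\phi\cdot\nabla\zeta)\Big|\le C(|\widetilde Q|+\kappa).
\]
By Gronwall's inequality, $Q\ge q_j^0e^{-CT}-C\kappa$. With \eqref{field}, this proves the claim. It also bounds the charge in $B(x_j,2\eps)$ from below, since that charge is $Q+O(\kappa)$.

\medskip\noindent{\it For small $\kappa$ and $\eps\le\eps_0(\kappa)$, \eqref{B} implies \eqref{A}.}
We check that $(\bar c_n,\bar c_p)$ is a supersolution of \eqref{coop1}--\eqref{coop2}. The kinks of $b_j$ and $-e_j$ are concave, so they contribute with the favorable sign. Near $x_j$,
\[
\bar c_n-\bar c_p-c_f^\eps=\gamma e_j+F_jb_j\mathbf 1_{\{s_j>0\}}\ge0 .
\]
For $y=1-s_j\in(0,1)$, \eqref{B} gives
\[
-\Delta b_j+\nabla\phi\cdot\nabla b_j\ge\eps^{-3}y^6(8ay/\kappa-C_\kappa\eps)\ge-C_\kappa\eps^4 .
\]
So the left-hand side of \eqref{coop1} is at least $\iota/D_n-C_\kappa\eps>0$, while the right-hand side is non-positive.

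For $y=(1+s_j)/2\in(0,1)$, we have similarly
\[
\Delta e_j+\nabla\phi\cdot\nabla e_j\ge\eps^{-3}y^6(4ay/\kappa-C_\kappa\eps).
\]
This is at least $-C_\kappa\eps^4$, and at least $a/(64\kappa\eps^3)$ when $0<s_j<1$. The right-hand side of \eqref{coop2} is at most $\bar m\gamma+\bar mF_j\mathbf 1_{\{0<s_j<1\}}$. Choose $\kappa$ with $\gamma a/(64\kappa)\ge\bar m\eps^3F_j$; note that $\eps^3F_j$ is a constant. By the choice of $\gamma$, the required inequality then holds for small $\eps$. The initial data lie below the barriers, so \eqref{A} follows by comparison.

\medskip
Since \eqref{A} holds at $t=0$ and $\nabla\phi$ is continuous in $(t,x)$, the two implications give \eqref{A} on all of $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{points}}

\noindent{\it Existence.}
Consider test functions $\xi$ as in Definition \ref{def_cap} which are constant near each $x_j$. They are dense in $C(\overline\Omega)$. By Lemma \ref{barrier}, $\int c_n^\eps\xi$ and $\int c_p^\eps\xi$ are Lipschitz on $[0,T]$ uniformly in $\eps$. So along a subsequence, $c_n^\eps(t)$ and $c_p^\eps(t)$ converge as measures for every $t$, and the limits are weakly continuous in $t$.

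By the lemma, with $\iota$ arbitrary, the limits have the form stated in (i), with $c_n,c_p\le m_0$ and with continuous nowhere vanishing $q_j$. Away from the $x_j$, $\nabla\phi^\eps(t)\to\nabla\phi(t)$ boundedly and locally uniformly. This gives \eqref{cap} for these $\xi$.

For general $\xi$, subtract $\sum_j\zeta(r_j/\rho)(\xi-\xi(x_j))$, where $\zeta$ is a cut-off equal to $1$ near $0$. This changes both sides of \eqref{cap} by $O(\rho)$, and we let $\rho\to0$. Convergence of the whole family, and hence (i), will follow from uniqueness.

\medskip\noindent{\it Uniqueness.}
Fix $T$. Any solution with capture satisfies
\begin{align}\label{coulomb}
\nabla\phi=-\frac{q_j(t)}{4\pi}\frac{x-x_j}{r_j^3}+O(1)\quad\text{near }x_j,
\end{align}
with $|q_j|$ bounded below on $[0,T]$. Away from the $x_j$ the drift is bounded, so linear theory puts $c_n$ and $c_p$ locally in $C_tL^2_x\cap L^2_tH^1_x$, up to $\partial\Omega$.

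For $j\in I_-$, test \eqref{cap} with a cut-off of the superharmonic function $(r_j^2+\rho^2)^{-1/2}$. Near $x_j$, \eqref{coulomb} gives $\nabla\phi\cdot\nabla\xi\le-C^{-1}r_j^{-1}(r_j^2+\rho^2)^{-3/2}$. Letting $\rho\to0$, we obtain
\begin{align}\label{deplete}
\int_0^T\!\!\int_\Omega c_n\,r_j^{-4}<\infty,\qquad j\in I_- .
\end{align}

Take a second solution, marked by hats, and let $u=c_n-\hat c_n$, $v=c_p-\hat c_p$ and $R=\sum_j|q_j-\hat q_j|$. Let $W$ be the square of a smooth function vanishing near the $x_j$. Test the equation for $u$ with $Wu$. Since $\Delta\phi$ is bounded away from the points $x_j$ themselves, integration by parts and Young's inequality give
\begin{multline}\label{diff}
\frac1{2D_n}\frac d{dt}\int Wu^2\le\int u^2\Big(\frac12\nabla\phi\cdot\nabla W+\frac{|\nabla W|^2}W+CW\Big)\\
+\int W\hat c_n^2|\nabla(\phi-\hat\phi)|^2 .
\end{multline}

Let $w_n$ be a smooth weight which equals $r_j^2$ near $x_j$ for $j\in I_+$, equals $1$ near $x_j$ for $j\in I_-$, and is positive elsewhere. Define $w_p$ symmetrically. Take for $W$ the weight $w_n$, cut off at distance $\rho$ from the points. The error in \eqref{diff}, integrated in time, is at most $C\sum_j\iint_{\rho<r_j<2\rho}w_nu^2r_j^{-3}$. It tends to $0$, by boundedness for $j\in I_+$ and by \eqref{deplete} for $j\in I_-$.

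So \eqref{diff} holds in integrated form with $W=w_n$. Near $x_j$ with $j\in I_+$, the expression in parentheses is $-q_j/(4\pi r_j)+O(1)\le0$. Elsewhere it is at most $Cw_n$.

Put $Y=\int(w_nu^2+w_pv^2)$. By Hardy's inequality, the norms of $u$ and $v$ in $L^1$ and in $(H^1)'$ are at most $CY^{1/2}$. Hence
\[
|\nabla(\phi-\hat\phi)|\le CR\sum_jr_j^{-2}+f_1,\qquad\|f_1\|_{L^2}^2\le CY.
\]
By \eqref{deplete}, the function $\sum_j\int w_n\hat c_nr_j^{-4}\,dx$ is integrable in time. Adding the symmetric estimate for $v$, we find
\[
Y(t)\le\int_0^t\big(CY+A(s)R^2\big)\,ds,\qquad A\in L^1(0,T).
\]
Testing \eqref{cap} with a fixed cut-off around each $x_j$ gives
\[
R(t)\le CY(t)^{1/2}+C\int_0^t(Y^{1/2}+R)\,ds,
\]
and hence $R(t)^2\le C\sup_{s\le t}Y(s)$. Gronwall's inequality now yields $Y=R=0$.

\medskip\noindent{\it Proof of (ii).}
Use mollifications of $\xi=(1-r_j^3/\rho^3)^+$ in \eqref{cap}. The measure $\Delta\xi$ has total variation $O(\rho)$. By \eqref{coulomb},
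\[
\int c_n\nabla\phi\cdot\nabla\xi=\frac{q_j}{|B(x_j,\rho)|}\int_{B(x_j,\rho)}c_n+O(\rho^2).
\]
So every weak-$*$ limit $\langle c_n\rangle_j$ of the means satisfies $q_j^0-q_j(t)=D_n\int_0^tq_j\langle c_n\rangle_j$. As $q_j\ne0$, this identifies the limit.

\medskip\noindent{\it Proof of (iii).}
By (ii), each $q_j$ with $j\in I_+$ is positive and nonincreasing. Taking $\xi=1$ shows that the captured charge equals $\int c_{n,0}-\int c_n(t)$. It therefore suffices to prove that $\int c_n(t)\to0$ if some $q_j$ has a positive limit.

For such $j$, let $y=(\rho^2-r_j^2)^+$ and $\xi=y^3$. By \eqref{coulomb}, whose error is now uniform in time,
\[
\Delta\xi+\nabla\phi\cdot\nabla\xi\ge y^2\Big(\frac{3q_j}{2\pi r_j}-C\Big)\ge y^2
\]
for a fixed small $\rho$. The left-hand side of \eqref{cap} is bounded, so $\int_0^\infty\!\int_{B(x_j,\rho/2)}c_n<\infty$.

On compact subsets of the connected set obtained by removing the points $x_l$ from $\Omega$, the drift is bounded uniformly in time. The parabolic Harnack inequality \cite{AS67} shows that $c_n(t)\to0$ locally uniformly there. Since $c_n\le m_0$, we conclude that $\int c_n(t)\to0$. \qed

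\section{Appendix}

\begin{proof}[Proof of Corollary \ref{manning}]
The measure $|f|$ has finite energy, so it is diffuse, while $\Gamma$ has zero capacity. Hence $(\mu_i)_{\rm c}=\lambda_i\Hm|_\Gamma$ with $\lambda_i=(z_i\lambda)^-$. If $\lambda_i\le4\pi$, this measure is good by \cite{BLOP05,V83}.

The sharpness of $4\pi$ also goes back to those papers, and we recall the argument. Suppose that $u$ solves \eqref{good} with datum $\lambda_i\Hm|_\Gamma$. Almost every $x\in\Gamma$ is a Lebesgue point of $\lambda_i$ at which $\int_{B(x,\rho)}e^u=o(\rho^{d-2})$. At such a point, the equation shows that the mean of $u$ over $B(x,\rho)$ is $(\lambda_i(x)/2\pi+o(1))\log(1/\rho)$. Jensen's inequality gives
\[
\int_{B(x,\rho)}e^u\ge\rho^{\,d-\lambda_i(x)/2\pi+o(1)},
\]
so $\lambda_i(x)\le4\pi$. With Lemma \ref{bmp} and Theorem \ref{criterion}, this proves the first assertion.

Now assume \eqref{threshold}. Let $u$ solve \eqref{good} with datum $4\pi\Hm|_\Gamma$. By comparison, $u_i\le u+|z_i|G|f|$, so $c_{i,*}\le Ce^u$ by Lemma \ref{steady}. Write $r=\operatorname{dist}(\cdot,\Gamma)$. The function $u$ is smooth off $\Gamma$, and
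\[
0\le u\le U:=G(4\pi\Hm|_\Gamma)=2\log(1/r)+O(1).
\]
In a thin tube $\{0<r<r_0\}$, the function $\bar u=\log\big(K/(r^2\log^2r)\big)$ satisfies
\[
\Delta\bar u=\frac2{r^2\log^2r}+O(1/r)\le e^{\bar u}-1
\]
and $\bar u\ge u$ on $\{r=r_0\}$, provided $K$ is large. For each $\delta>0$, $\bar u+\delta U$ is a supersolution in the tube which exceeds $u$ near $\Gamma$. Hence $u\le\bar u$.

Thus $c_{i,*}\le C/(r^2\log^2r)$ in the tube, and $c_{i,*}$ is bounded outside it. This weight is integrable. The planar Hardy inequality, applied in the normal discs, gives $\int_{r<r_0}\xi^2/(r^2\log^2r)\le C\|\xi\|_{H^1}^2$. By the Cauchy--Schwarz inequality, $c_{i,*}\in H^{-1}(\Omega)$.

Finally, for $s>d/2$ we have $L^s\subset H^{-1}$ and $\log c_{i,*}\in L^{s/(s-1)}$. So $\E(c_0)<\infty$ for all non-negative data in $L^s(\Omega)$ with masses $M_i$.
\end{proof}

\end{document}
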